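\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\NP}{{\sf NP}\xspace}
\newcommand{\FPT}{{\sf FPT}\xspace}
\newcommand{\ETH}{{\sf ETH}\xspace}
\newcommand{\T}{\mathcal{T}}

\title{On finding subdivisions of spindles in digraphs: simpler proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subdivision of a \emph{$(k\times\ell)$-spindle} consists of $k$ internally vertex-disjoint directed paths from one vertex to another, each with at least $\ell$ arcs. Ara\'ujo, Campos, Maia, Sau, and Silva proved that, for fixed $\ell$, maximizing $k$ in a given digraph takes polynomial time when $\ell\le 3$ and is \NP-hard when $\ell\ge4$, even on acyclic digraphs. We give a simpler proof of this dichotomy. The reduction has one vertex per triple of a \textsc{3-Dimensional Matching} instance and treats all $\ell\ge 4$ at once, and the case $\ell=3$ is settled by counting arcs. We also reprove their two \FPT results on spindles with two paths, without matroids or representative families. One follows from a single exchange argument, and the other is a corollary of it.
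\end{abstract}

\section{Introduction}
\label{sec:intro}

Given positive integers $\ell_1,\dots,\ell_k$, an \emph{$(\ell_1,\dots,\ell_k)$-spindle} is a digraph formed by $k$ internally vertex-disjoint directed paths, of lengths $\ell_1,\dots,\ell_k$, that lead from a vertex called the \emph{tail} to a vertex called the \emph{head}. It is a \emph{$(k\times\ell)$-spindle} if all the lengths equal $\ell$, and a \emph{$2$-spindle} if $k=2$. In a \emph{subdivision}, arcs may be replaced by directed paths, so that the prescribed lengths become lower bounds.

Bang-Jensen et al.~\cite{BHM} showed that a subdivision of any fixed spindle can be found in polynomial time. Ara\'ujo et al.~\cite{ACMSS} studied what happens when the spindle is allowed to grow. Their main theorem concerns the problem \textsc{Max $(\bullet\times\ell)$-Spindle Subdivision}, which asks for the maximum $k$ such that the input digraph has a subdivision of a $(k\times\ell)$-spindle as a subdigraph.

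\begin{theorem}[Ara\'ujo et al.~\cite{ACMSS}]\label{thm:dichotomy}
For $\ell\in\{1,2,3\}$, \textsc{Max $(\bullet\times\ell)$-Spindle Subdivision} has a polynomial-time algorithm. For each fixed $\ell\ge4$ it is \NP-hard, already on acyclic digraphs.
\end{theorem}

Our first aim is to simplify the proof in~\cite{ACMSS}, which is the only one we know of. Its hardness part builds on a path-packing reduction of Brewster et al.~\cite{BHPRY}. Each triple of a \textsc{3-Dimensional Matching} instance becomes a gadget on nine vertices, one determines how a partition into three-vertex paths can meet a gadget, and the construction is then adapted to $\ell>4$. In our reduction a triple is a single vertex, so there are no gadget configurations to check. Two coordinates of a chosen triple are its neighbors on a path, and the third is controlled by dummy paths that occupy the triples not chosen. We borrow this use of dummies from a scheduling reduction of Lenstra et al.~\cite{LST}.

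For $\ell=3$ we keep the auxiliary graph of~\cite{ACMSS}, which comes from the vertex splitting of Gallai~\cite{Gallai} and Kriesell~\cite{Kriesell}. Here only the analysis is simplified. We read a matching directly as a set of arcs and count them, with no need for symmetric differences or alternating paths.

\medskip

Ara\'ujo et al.\ single out two algorithms for $2$-spindles as their main technical contribution, so we reprove these results too.

\begin{theorem}[Ara\'ujo et al.~\cite{ACMSS}]\label{thm:sum}
One can decide in time $2^{O(\ell)}\cdot n^{O(1)}$ whether an $n$-vertex digraph contains a subdivision of some $(\ell_1,\ell_2)$-spindle with $\ell_1+\ell_2=\ell$. This problem is \NP-hard, has no $2^{o(\ell)}\cdot n^{O(1)}$ algorithm unless the \ETH fails, and has no kernel of size polynomial in $\ell$ unless ${\sf NP}\subseteq{\sf coNP}/{\sf poly}$.
\end{theorem}

\begin{theorem}[Ara\'ujo et al.~\cite{ACMSS}]\label{thm:two}
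For $\ell_2\ge\ell_1\ge1$, one can decide in time $2^{O(\ell_2)}\cdot n^{O(\ell_1)}$ whether an $n$-vertex digraph contains a subdivision of an $(\ell_1,\ell_2)$-spindle. For each fixed $\ell_1$, this problem is \NP-hard, has no $2^{o(\ell_2)}\cdot n^{O(1)}$ algorithm unless the \ETH fails, and has no kernel of size polynomial in $\ell_2$ unless ${\sf NP}\subseteq{\sf coNP}/{\sf poly}$.
\end{theorem}

The original algorithms rely on representative families in matroids~\cite{FLPS}. Each has its own family and its own exchange lemma, proved in two cases. Fomin et al.~\cite{FGKSS} later combined random separation with a rerouting lemma to find disjoint directed paths of large total length. This gives another route to the algorithm of Theorem~\ref{thm:sum}, but their theorem does not control the individual lengths, as Theorem~\ref{thm:two} requires.

We use one exchange lemma, proved without cases, and deduce the algorithm of Theorem~\ref{thm:sum} from that of Theorem~\ref{thm:two}. Representative families are replaced by a two-coloring of the vertices followed by breadth-first search. This scheme is due to Zehavi~\cite{Zehavi}, who used it for long directed cycles (see also~\cite{FLPSZ}). From~\cite{ACMSS} we retain the color-coding step for short spindles, the enumeration of the first $\ell_1$ arcs of one path, and the idea of protecting the last vertices of a smallest solution. The lower bounds in these two theorems already had short proofs, which we include for completeness.

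\medskip
\noindent\textbf{Organization of the paper}. Section~\ref{sec:prelim} fixes notation and states the standard tools we use. Theorem~\ref{thm:dichotomy} is proved in Section~\ref{sec:dichotomy}, and Theorems~\ref{thm:sum} and~\ref{thm:two} in Section~\ref{sec:two}. Section~\ref{sec:conclusions} discusses the limits of the arguments.

\section{Preliminaries}
\label{sec:prelim}

\noindent\textbf{Graphs and digraphs}. The input digraph $G$ has $n$ vertices and no loops, and it may have parallel arcs. The sets of out-neighbors and in-neighbors of $v$ are $N^+(v)$ and $N^-(v)$. Paths and cycles are directed, and disjoint means vertex-disjoint. For a path $P$, we write $|P|$ for its \emph{length}, the number of its arcs, and $P[x,y]$ for its subpath from $x$ to $y$. Juxtaposition of paths denotes concatenation. Every vertex is reachable from itself.

\medskip
\noindent\textbf{Classical complexity}. Maximum flows, and maximum matchings in undirected graphs~\cite{Edmonds}, can be computed in polynomial time. An instance of \textsc{3-Dimensional Matching} consists of disjoint sets $A,B,C$ of the same size and a set $\T\subseteq A\times B\times C$. A \emph{solution} is a subset of $\T$ covering each element of $A\cup B\cup C$ exactly once, and deciding whether one exists is \NP-hard~\cite{GJ}. The proof of Theorem~\ref{thm:dichotomy} uses nothing else.

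\medskip
\noindent\textbf{Parameterized complexity}. We follow the terminology of~\cite{book}. Section~\ref{sec:two} uses two textbook deterministic algorithms, color-coding and the construction of universal sets.

\begin{theorem}[Alon et al.~\cite{AYZ}]\label{thm:AYZ}
Let $F$ be a digraph on $r$ vertices, without parallel arcs, whose underlying graph has treewidth at most two. One can test in time $2^{O(r)}\cdot n^{O(1)}$ whether $G$ has a subdigraph isomorphic to $F$.
\end{theorem}

This covers every $2$-spindle on at least three vertices, since its underlying graph is a cycle.

\begin{theorem}[Naor et al.~\cite{NSS}]\label{thm:NSS}
Given an $n$-element set $V$ and an integer $r$, one can list in time $2^{O(r)}\cdot n^{O(1)}$ a family of subsets of $V$ such that, for all disjoint $I,J\subseteq V$ with $|I|+|J|\le r$, some member contains $I$ and avoids $J$.
\end{theorem}

\section{The dichotomy in terms of path length}
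\label{sec:dichotomy}

Theorem~\ref{thm:dichotomy} is the union of the two propositions below. The hard cases come first.

\begin{proposition}\label{prop:hard}
For each fixed $\ell\ge4$, \textsc{Max $(\bullet\times\ell)$-Spindle Subdivision} is \NP-hard on acyclic digraphs.
\end{proposition}

\begin{proof}
Take an instance $(A,B,C,\T)$ of \textsc{3-Dimensional Matching} with $m\ge2$ triples. Let $d(b)$ be the number of triples containing $b\in B$, which we may assume to be positive. Create $d(b)-1$ \emph{dummies} for each $b\in B$, and let $D$ be the set of all dummies. Then $|D|=m-|B|$, so $|A\cup D|=m$.

Build $G$ from the vertex set $\{s,t\}\cup A\cup D\cup\T\cup C$ by adding
\begin{itemize}
\item a path of length $\ell-3$ from $s$ to each $a\in A$ and a path of length $\ell-2$ from $s$ to each dummy, each with its own new internal vertices;
\item for each $\tau=(a,b,c)\in\T$, arcs to $\tau$ from $a$ and from every dummy of $b$, and arcs from $\tau$ to $c$ and to $t$;
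\item an arc from each $c\in C$ to $t$.
\end{itemize}
The order $s$, new vertices, $A\cup D$, $\T$, $C$, $t$ shows that $G$ is acyclic. We prove that the instance has a solution if and only if $G$ contains a subdivision of an $(m\times\ell)$-spindle.

Let $M$ be a solution. For each $b\in B$, pair the $d(b)-1$ triples outside $M$ that contain $b$ with the dummies of $b$. Take the paths
\[
s\overset{\ell-3}{\rightsquigarrow}a\to\tau\to c\to t\quad\text{for }\tau=(a,b,c)\in M,
\qquad
s\overset{\ell-2}{\rightsquigarrow}\delta\to\tau\to t\quad\text{for $\tau$ paired with }\delta .
\]
These are $m$ internally disjoint paths of length $\ell$.

Conversely, consider a subdivision of an $(m\times\ell)$-spindle. Its tail is $s$, because every other vertex has out-degree one or starts no path of length four. Since $s$ has out-degree $m$, there is one path of the spindle through each vertex of $A\cup D$. Each path then enters a triple, after at most $\ell-1$ arcs in total. These triples are therefore internal vertices, so each of the $m$ triples is used exactly once.

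Let $M$ be the set of triples entered from $A$. It covers each element of $A$ once. It covers each $b\in B$ once, since exactly $d(b)-1$ of the $d(b)$ triples containing $b$ are entered from dummies. Finally, the path through a triple $(a,b,c)\in M$ reaches it after only $\ell-2$ arcs, so it must go on through $c$ to $t$. Hence the $|C|$ triples of $M$ have distinct third coordinates, and $M$ is a solution.
\end{proof}

\begin{proposition}\label{prop:poly}
For $\ell\le3$, \textsc{Max $(\bullet\times\ell)$-Spindle Subdivision} has a polynomial-time algorithm.
\end{proposition}

\begin{proof}
We try every tail $s$ and head $t$. For $\ell=1$ we compute a maximum flow with unit capacities on the arcs and on the other vertices. For $\ell=2$ we do the same after deleting the arcs from $s$ to $t$. So let $\ell=3$, and put
\[
X=N^+(s)\setminus\{t\},\qquad Y=N^-(t)\setminus\{s\},\qquad W=V(G)\setminus(X\cup Y\cup\{s,t\}).
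\]
The sets $X$ and $Y$ may intersect. A \emph{link} is a path of positive length from $X$ to $Y$ with all its internal vertices in $W$. Adding $s$ and $t$ to a link gives an $(s,t)$-path of length at least three. Conversely, the interior of such a path contains a link, namely a shortest subpath of positive length from $X$ to $Y$. So we must compute the maximum number $\lambda$ of disjoint links.

Let $G'$ be the digraph on $X\cup Y\cup W$ that has the arcs of $G$ from $X\cup W$ to $Y\cup W$ and a loop at each vertex of $W$. Obtain an undirected graph $H$ by splitting each $w\in W$ into two vertices, one for its incoming and one for its outgoing arcs, and then forgetting directions. The edges of $H$ are thus the arcs of $G'$. A set of arcs is a matching of $H$ exactly when it meets each vertex of $X\cup Y$ at most once, and enters and leaves each vertex of $W$ at most once. It suffices to show that a maximum matching of $H$ has size $|W|+\lambda$.

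The arcs of $\lambda$ disjoint links, together with the loops at the unused vertices of $W$, form a matching of this size. Conversely, any matching $M$ forms in $G'$ a disjoint union of cycles and paths, in which vertices of $X\cup Y$ occur only as ends of paths. A component with $j$ vertices in $W$ has at most $j$ arcs, unless it is a path joining two vertices of $X\cup Y$. In that case it has $j+1$ arcs, and it is a link by the definition of $G'$. Summing over the components gives $|M|\le|W|+\lambda$.
\end{proof}

Both proofs also apply when the tail and the head are prescribed.

\section{Subdivisions of 2-spindles}
\label{sec:two}

A $2$-spindle has as many vertices as arcs, and we call this number its \emph{size}. For $\ell\ge2$, the problem of Theorem~\ref{thm:sum} simply asks for a $2$-spindle of size at least $\ell$. The lower bounds of Theorems~\ref{thm:sum} and~\ref{thm:two} are proved in Section~\ref{sec:lower}, and the algorithms are given in Section~\ref{sec:fpt}.

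\subsection{Hardness results}
\label{sec:lower}

We argue essentially as in~\cite{ACMSS}. \textsc{Directed Hamiltonian Cycle} is \NP-hard~\cite{GJ}, and it has no $2^{o(N)}$ algorithm on $N$-vertex digraphs unless the \ETH fails~\cite{IPZ,BHK}.\footnote{The Exponential Time Hypothesis (\ETH) asserts that \textsc{3-SAT} requires time exponential in the number of variables. Recent preprints announcing its refutation are mentioned in~\cite[Section~6]{barrier}. The reduction given here holds regardless.} Fix $\ell_1$ and take an instance with $N>\ell_1$ vertices. Split one vertex into a source $s$, which keeps its outgoing arcs, and a sink $t$, which keeps its incoming arcs. Add a new $(s,t)$-path $L$ of length $\ell_1$. The resulting digraph $G$ has $N+\ell_1$ vertices, and the Hamiltonian cycles of the instance correspond to the $(s,t)$-paths of length at least $N$ in $G$.

Such a path forms an $(\ell_1,N)$-spindle with $L$. Conversely, a $2$-spindle of size at least $N+\ell_1$ spans $G$, so its tail is $s$ and its head is $t$. If it subdivides an $(\ell_1,N)$-spindle, then one of its paths has length at least $N$. The same holds whenever $\ell_1\ge2$, since $L$ must then be one of its two paths. We thus have a reduction to the problem of Theorem~\ref{thm:two} with $\ell_2=N$ and, taking $\ell_1=2$, to that of Theorem~\ref{thm:sum} with $\ell=N+2$. This gives the \NP-hardness and the \ETH bounds.

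Given many instances with the same $N$, take the disjoint union of the resulting digraphs. Spindles are connected, so the union is a positive instance if and only if one of its parts is, and the parameter is still $N+O(1)$. This is an OR-cross-composition of an \NP-hard problem, which excludes polynomial kernels unless ${\sf NP}\subseteq{\sf coNP}/{\sf poly}$~\cite{BJK}.

\subsection{FPT algorithms}
\label{sec:fpt}

\subsubsection{Prescribing both lengths}

We write a $2$-spindle as the pair $(Q,P)$ of its paths, and call it \emph{good} if $|Q|\ge\ell_1$ and $|P|\ge\ell_2$. Proposition~\ref{prop:poly} settles the case $\ell_1=\ell_2=1$, so let $\ell_2\ge2$. The next lemma says that, in a smallest good spindle, the beginning of $P$ can be replaced by the result of a breadth-first search that stays away from the end of the spindle.

\begin{lemma}\label{lem:exchange}
Let $(Q,P)$ be a good spindle of minimum size in $G$, with tail $u$ and head $v$, and let $b$ be the vertex of $P$ with $|P[u,b]|=\ell_2$. Suppose that $Z\subseteq V(G)$ contains $V(P[u,b])$ and avoids the last $\ell_1$ vertices of $Q$ and the last $\ell_2$ vertices of $P$. Then every shortest $(u,b)$-path $R$ in $G[Z]$ has length $\ell_2$, and $(Q,\,R\,P[b,v])$ is a good spindle.
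\end{lemma}

\begin{proof}
Since $P[u,b]$ lies in $G[Z]$, we have $|R|\le\ell_2$. Let $y$ be the first vertex of $R$ on $P[b,v]$, and let $x$ be the last vertex of $R[u,y]$ on $Q$. By these choices,
\[
\big(\,Q[x,v],\ R[x,y]\,P[y,v]\,\big)
\]
is a $2$-spindle. It is good, because $x,y\in Z$ implies $|Q[x,v]|\ge\ell_1$ and $|P[y,v]|\ge\ell_2$. Its three pieces have lengths at most $|Q|$, $\ell_2$, and $|P[b,v]|$, and these bounds add up to $|Q|+|P|$. By minimality all three are attained, so $x=u$, $y=b$, and $|R|=\ell_2$.
\end{proof}

\noindent\textbf{The algorithm of Theorem~\ref{thm:two}}. We run two steps, and reject if neither accepts.
\begin{enumerate}
\item Accept if $G$ has a good spindle whose paths both have length less than $2\ell_2$. This takes $O(\ell_2^2)$ applications of Theorem~\ref{thm:AYZ}.
\item Apply Theorem~\ref{thm:NSS} to $V(G)$ with $r=3\ell_2$. For each set $Z$ in the family and all $u,b\in Z$ such that the distance from $u$ to $b$ in $G[Z]$ is $\ell_2$, find one shortest $(u,b)$-path $R$ in $G[Z]$. Try every path $T$ of $G$ of length $\ell_1$ that starts at $u$ and is otherwise disjoint from $R$, and let $a$ be its last vertex. Accept if some vertex is reachable from both $a$ and $b$ after deleting $(V(T)\cup V(R))\setminus\{a,b\}$.
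\end{enumerate}
The running time is $2^{O(\ell_2)}\cdot n^{\ell_1+O(1)}$.

Suppose that Step~2 accepts. In the digraph left after the deletion, take paths $T'$ from $a$ and $R'$ from $b$ to a common vertex, with minimum total length. They share only their last vertex, so $(TT',RR')$ is a good spindle.

Conversely, suppose that a good spindle exists and that Step~1 does not accept. Choose a good spindle $(Q,P)$ of minimum size. As $\ell_1\le\ell_2$, we may assume $|Q|\le|P|$, and so $|P|\ge2\ell_2$. The vertices that $Z$ must contain in Lemma~\ref{lem:exchange} are therefore distinct from those it must avoid, and there are $(\ell_2+1)+(\ell_1+\ell_2-1)\le3\ell_2$ of them altogether. Hence Step~2 considers some $Z,u,b$ as in the lemma, and $(Q,R\,P[b,v])$ is a good spindle for the path $R$ it finds. When $T$ consists of the first $\ell_1$ arcs of $Q$, the paths $Q[a,v]$ and $P[b,v]$ survive the deletion, and the algorithm accepts. This completes the proof of Theorem~\ref{thm:two}.

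\subsubsection{Prescribing the total size}

For $\ell=1$ the answer is negative, so consider a $2$-spindle of size at least $\ell\ge2$. If one of its paths has length at least $\ell-1$, it is a subdivision of a $(1,\ell-1)$-spindle. Otherwise its size is less than $2\ell$. It therefore suffices to apply Theorem~\ref{thm:two} with lengths $1$ and $\ell-1$, and Theorem~\ref{thm:AYZ} to each $(i,j)$-spindle with $i+j\ge\ell$ and $i,j\le\ell-2$. This takes time $2^{O(\ell)}\cdot n^{O(1)}$ and completes the proof of Theorem~\ref{thm:sum}.

\section{Conclusions}
\label{sec:conclusions}

We have reproved the dichotomy and the two theorems on $2$-spindles of Ara\'ujo et al.~\cite{ACMSS}. Their further results, such as the dynamic program for acyclic digraphs, are not revisited here.

Some matching algorithm is unavoidable for $\ell=3$, at least when the ends are prescribed. Indeed, orient an undirected graph arbitrarily, and add a source $s$ and a sink $t$ adjacent to all its vertices. The maximum number of internally disjoint $(s,t)$-paths of length at least three is then the matching number of the graph.

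Ara\'ujo et al.\ asked whether finding a subdivision of an $(\ell_1,\ell_2)$-spindle is \FPT parameterized by $\ell_1+\ell_2$. We do not answer this question. In our algorithm the only obstacle is the enumeration of the path $T$, and it would be interesting to know whether it can be avoided.

\end{document}
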